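\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Pt}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\brak}[1]{\langle #1 \rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\spn}{\operatorname{span}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Short proofs of the existence of stationary measures\\ for degenerately damped SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
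\maketitle

\begin{abstract}
A randomly forced system in which only some modes are damped can reach statistical equilibrium only if its nonlinearity carries energy to those modes. For SDEs in $\R^n$ with a quadratic, energy-conserving nonlinearity and a linear damping $-Ax$, Bedrossian and Liss proved that a stationary measure exists when the conservative flow leaves $\ker A$, and also when $\ker A$ consists of unstable equilibria.

We give short proofs of these theorems and of their results on the Galerkin Navier--Stokes, Lorenz-96 and triad models. The first case is settled by one explicit Lyapunov function, which gives Gaussian tails. All the others follow from a minimum principle and a Laplace transform of the equation. This gives moments of every order, where the earlier bounds stopped at order $1/3$ or $2/3$.
\end{abstract}

\setcounter{tocdepth}{2}
{\small\tableofcontents}

\section{Introduction}

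In models of turbulence, energy is injected into modes that feel little friction and is removed from others, so a steady state depends on nonlinear transfer between the two groups. A standard finite-dimensional setting for this question is the SDE
\begin{equation}\label{eq:SDE}
dx_t = B(x_t,x_t)\,dt - Ax_t\,dt + \sigma\,dW_t, \qquad x_t\in\R^n .
\end{equation}
Here $W_t$ is a Brownian motion in $\R^n$, $\sigma\in\R^{n\times n}$, the matrix $A$ is symmetric and positive semi-definite with $\ker A\neq\{0\}$, and $B$ is a bilinear map with
\begin{equation}\label{eq:cons}
x\cdot B(x,x)=0 .
\end{equation}
Solutions of \eqref{eq:SDE} are global, depend continuously on $x_0$, and have finite moments at all times. We write $\Pt_t$ for the Markov semigroup and
\[
\cL=\tfrac12\sigma\sigma^T:\nabla^2-Ax\cdot\nabla+\cB,\qquad \cB=B(x,x)\cdot\nabla,
\]
for its generator. The flow $\phi_t$ of $\dot x=B(x,x)$ is called the \emph{conservative flow}. It preserves $|x|$.

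Let $\Pi$ be the orthogonal projection onto $\ker A$ and $\Pi^\perp=I-\Pi$. Throughout,
\[
z=\Pi x,\qquad y=\Pi^\perp x,\qquad D(x)=x\cdot Ax\approx|y|^2,\qquad \brak{x}=(1+|x|^2)^{1/2}.
\]
The energy balance $\cL(\frac12|x|^2)=\frac12\operatorname{tr}\sigma\sigma^T-D$ bounds the time averages of $|y|^2$ but says nothing about $z$. It therefore does not give the tightness needed in the Krylov--Bogoliubov argument.

Bedrossian and Liss \cite{BL} recovered tightness from lower bounds on the time-averaged dissipation. In each of their cases they construct an approximate solution near $\ker A$, prove that it grows, and estimate the error. They then iterate the resulting bound along a sequence of stopping times. The purpose of this paper is to prove their theorems without these steps.

\subsection{Main results}

Let $\cU$ be the unit sphere of $\ker A$. The first result is \cite[Theorem 1.1]{BL}, with Gaussian tails in place of polynomial moments.\footnote{Statement numbers refer to the arXiv version of \cite{BL} from June 2022.}

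\begin{theorem}\label{thm:transverse}
Suppose that for each $x\in\cU$ there is a $j\ge1$ with $\Pi^\perp\frac{d^j}{dt^j}\phi_t(x)|_{t=0}\neq0$. Then, for any $\sigma$, equation \eqref{eq:SDE} has a stationary measure $\mu$, and $\int e^{\epsilon|x|^2}d\mu<\infty$ for some $\epsilon>0$.
\end{theorem}

At the opposite extreme, every point of $\ker A$ is an equilibrium of $\phi_t$, and the noise has to excite an instability. Denote the linearization at $x$ by
\[
L_xv=B(x,v)+B(v,x),\qquad L_x^\perp=\Pi^\perp L_x\Pi^\perp .
\]

\begin{theorem}\label{thm:equilibria}
Suppose that $\sigma$ is invertible, that $B(z,z)=0$ for all $z\in\ker A$, and that one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\dim\ker A=1$, and $\sup_{t\ge0}\|e^{tL_\theta^\perp}\|=\infty$ for both $\theta\in\cU$.
\item For each $\theta\in\cU$, the matrix $L_\theta^\perp$ has an eigenvalue with positive real part.
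\item For each $\theta\in\cU$ we have $\Pi L_\theta\Pi^\perp=0$, and the Jordan form $P_\theta^{-1}L_\theta^\perp P_\theta$ has a block of size at least two whose eigenvalue has zero real part. Moreover, $\sup_{\theta\in\cU}(\|P_\theta\|+\|P_\theta^{-1}\|)<\infty$.
\end{enumerate}
Then \eqref{eq:SDE} has a stationary measure with finite moments of all orders.
\end{theorem}

\begin{remark}
Part (a) contains \cite[Theorem 1.2]{BL}, and parts (b) and (c) contain the two halves of \cite[Theorem 1.3]{BL}. The growth $t^J\lesssim\|e^{tL_\theta^\perp}\|\lesssim1+t^J$, $J\ge1$, assumed in the second half forces a block as in (c). The moments obtained there have order less than $1/3$, $2/3$ and $1/3$ respectively. In (b) we also drop the assumption that the Jordan bases are uniformly bounded.
\end{remark}

We deduce Theorem~\ref{thm:equilibria} from a more general statement, Theorem~\ref{thm:general}, which allows degenerate noise and kernels that contain non-equilibrium points. It also gives \cite[Theorems 1.4--1.6]{BL}, again with all moments.

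\begin{theorem}\label{thm:models}
Each of the following systems has a stationary measure with finite moments of all orders.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The Galerkin Navier--Stokes equations. The unknown is a mean-zero vorticity $w(r_1,r_2)$ on $\mathbb T^2$ with frequencies in $[-N,N]^2$, and $B(w,w)$ is the projection of $-u\cdot\nabla w$ to these frequencies, where $u=(-\partial_2,\partial_1)(-\Delta)^{-1}w$. All modes are forced, so $\sigma$ is invertible, and
\[
\ker A=V_1\oplus V_2=\spn(\cos kr_1,\sin kr_1)\oplus\spn(\cos mr_2,\sin mr_2),
\]
with $2\le k,m\le N$ and $k\ne m$.
\item The Lorenz-96 model $B_j(x,x)=(x_{j+1}-x_{j-2})x_{j-1}$, with indices modulo $n\ge5$, with $\ker A=\spn(e_1,e_2)$, and with $\sigma=\operatorname{diag}(q_1,\dots,q_n)$, $q_{n-1}q_n\neq0$.\footnote{This is the kernel treated in \cite[Theorem 6.1]{BL}. The introduction of that paper writes it as $\{u_1=u_2=0\}$.}
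\item The triad $B(x,x)=(x_2x_3,\,x_1x_3,\,-2x_1x_2)$, with $\ker A=\{x_1=x_2\}$ and $\sigma$ invertible.
\end{enumerate}
\end{theorem}

Whenever $\sigma$ is invertible the stationary measure is unique, by the Doob--Khasminskii theorem \cite{DPZ}. We do not revisit the convergence rates of \cite[Corollary 1.7]{BL}.

\subsection{Method and related work}

Theorem~\ref{thm:transverse} is proved by subtracting from the energy a weighted integral of $D$ along the conservative flow. The proof consists of Lemma~\ref{lem:energy} and Section~\ref{sec:transverse}, and uses nothing else from the paper.

The other theorems rest on two observations. The first is that if there is no stationary measure with all moments, then there are initial points of arbitrarily high energy from which the mean dissipation up to time $t$ is $O(t)$, for \emph{all} $t\le1$ at once. We call such points quiet, and find them by minimizing a function (Proposition~\ref{prop:quiet}). The second is that a solution cannot remain within distance $O(1)$ of a large unstable point. If it did, the Laplace transform of \eqref{eq:SDE} would equate a non-degenerate Gaussian variable with an almost deterministic one (Lemma~\ref{lem:laplace}). This test treats unstable eigenvalues and Jordan blocks in the same way.

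The closest work is \cite{BL}. From it we take the idea of studying time-averaged dissipation by contradiction, and the observation that small dissipation freezes the undamped component, which is \eqref{eq:frozen} below. We use none of its results. Earlier existence theorems for partially damped systems were obtained by Williamson \cite{W} and by F\"oldes, Glatt-Holtz and Herzog \cite{FGH}. The later paper \cite{BBCL} uses the criterion of \cite{BL}, together with exit time estimates, to treat generic nonlinearities with hypoelliptic noise. Herzog and Mattingly \cite{HM} treat randomly split models. The results of these two papers are not covered here.

Our tools have classical antecedents. Adding a corrector to a weak Lyapunov function is known in control theory as strictification \cite{MM}; see \cite{HaM,DLS} for correctors in partially damped oscillator chains. The cubic corrector in Lemma~\ref{lem:G} is a cross term of the kind used in hypocoercivity \cite{V}. Proposition~\ref{prop:quiet} is a state-dependent drift criterion in the spirit of Malyshev--Men'shikov and Meyn--Tweedie \cite{MT}, and its proof borrows the vanishing discount argument of ergodic control \cite{AL}. Detecting growth of $e^{tL}$ by approximate eigenvectors with eigenvalue in the right half-plane is the idea behind the Kreiss resolvent condition \cite{TE}.

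\section{Corrected energies and quiet points}

\subsection{Correcting the energy}

All our Lyapunov functions have the following form. Write $\hat x=x/\brak{x}$, a point of the unit ball.

\begin{lemma}\label{lem:energy}
Let $\Psi\in C^\infty(\R^n)$ and set
\[
H(x)=C_0+\tfrac12|x|^2-\brak{x}\Psi(\hat x).
\]
If $C_0$ is large enough, then $1\le H\approx\brak{x}^2$, $|\nabla H|^2\lesssim H$, and
\begin{equation}\label{eq:LH}
\cL H(x)=-\brak{x}^2\,(D+\cB\Psi)(\hat x)+O(1+|y|).
\end{equation}
\end{lemma}

\begin{proof}
The function $\psi(x)=\brak{x}\Psi(\hat x)$ has bounded first and second derivatives. This gives the bounds on $H$, and shows that $\cL\psi=\cB\psi+O(1+|y|)$. Since $\cB\brak{x}=0$ by \eqref{eq:cons}, we have
\[
\cB\psi(x)=B(x,x)\cdot\nabla\Psi(\hat x)=\brak{x}^2(\cB\Psi)(\hat x).
\]
Finally, $\cL(\frac12|x|^2)=-\brak{x}^2D(\hat x)+O(1)$.
\end{proof}

\subsection{Boundedness of the quiet points implies existence}

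Let $H$ be as in Lemma~\ref{lem:energy}, and let $G$ be a continuous function with
\begin{equation}\label{eq:HG}
0\le G\lesssim\brak{x}^2,\qquad \cL H\le C-G .
\end{equation}
The basic example is $\Psi=0$, $G=D$. We say that $x$ is \emph{$M$-quiet} if
\begin{equation}\label{eq:quiet}
\int_0^t\Pt_sG(x)\,ds\le Mt\qquad\text{for all }t\in[0,1].
\end{equation}
Letting $t\to0$ shows that such a point satisfies $G(x)\le M$.

\begin{proposition}\label{prop:quiet}
If for each $M$ the set of $M$-quiet points is bounded, then \eqref{eq:SDE} has a stationary measure with finite moments of all orders.
\end{proposition}

\begin{proof}
Fix $p\ge2$ and put $V=H^p$ and $f=H^{p-1}$. Constants may depend on $p$. By \eqref{eq:HG} and $|\nabla H|^2\lesssim H$,
\begin{equation}\label{eq:LV}
\cL V\le f\,(C-G).
\end{equation}
By Jensen's inequality, $\frac{d}{dt}\Pt_tV\le C\Pt_tf\le C(\Pt_tV)^{1-1/p}$. Hence
\begin{equation}\label{eq:growth}
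\Pt_tV\le(H+Ct)^p,\qquad \Pt_tf\le(H+Ct)^{p-1}.
\end{equation}
For $\alpha\in(0,1]$ let $u=\int_0^\infty e^{-\alpha t}\Pt_tf\,dt$. By \eqref{eq:growth}, $u$ is continuous and $u\le C_\alpha f$. So $V-u$ tends to infinity with $|x|$, and attains its minimum $m$ at some point $x$. We claim that $\alpha m\ge-C$ uniformly in $\alpha$.

We may assume that $m<0$. Minimality, Dynkin's formula for $V$, and the semigroup property for $u$ give
\[
(e^{-\alpha t}-1)\,m\le e^{-\alpha t}\Pt_t(V-u)(x)-(V-u)(x)=\int_0^te^{-\alpha s}\Pt_s(\cL V-\alpha V+f)(x)\,ds .
\]
Inserting \eqref{eq:LV} and \eqref{eq:growth}, we obtain
\begin{equation}\label{eq:min}
\alpha|m|\,t+\int_0^t\Pt_s(fG)(x)\,ds\le Ctf(x)\qquad\text{for all }t\in[0,1].
\end{equation}
To remove the weight $f$, let $c_0$ be the constant of Lemma~\ref{lem:apriori}. For every $x'\in\R^n$,
\[
G(x')\lesssim\frac{f(x')G(x')}{f(x)}+\brak{x}^2\,\mathbf 1_{\{|x'|<c_0|x|\}} .
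\]
At $x'=x_s$, $s\le1$, the last term has expectation $O(1)$ by that lemma. Thus \eqref{eq:min} shows that $x$ is $M$-quiet, with $M$ independent of $\alpha$. By hypothesis $x$ lies in a fixed bounded set, and now \eqref{eq:min} gives $\alpha|m|\le C$, as claimed.

It follows that the probability measures $\mu_\alpha=\alpha\int_0^\infty e^{-\alpha t}\Pt_t(0,\cdot)\,dt$ satisfy
\[
\int H^{p-1}d\mu_\alpha=\alpha u(0)\le\alpha V(0)-\alpha m\le C .
\]
This holds for every $p\ge2$. So the $\mu_\alpha$ are tight, and any weak limit point as $\alpha\to0$ has all moments. It is stationary because $\Pt_t$ is Feller and $\Pt_t^*\mu_\alpha-\mu_\alpha\to0$ in total variation.
\end{proof}

\begin{remark}
Assumption 1 of \cite{BL} requires that every large $x$ near $\ker A$ have $\frac1\eta\int_0^\eta\Pt_tD(x)\,dt\gtrsim|x|^{2r}$ for some $\eta\le1$, where $r>0$ is fixed. This rules out large quiet points for $G=D$. So Proposition~\ref{prop:quiet} also contains the existence statement of \cite[Lemma 2.2]{BL}, with all moments in place of those of order less than $2r/(1-r)$.
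\end{remark}

\section{Conservative flow that leaves the kernel}\label{sec:transverse}

\begin{proof}[Proof of Theorem~\ref{thm:transverse}]
Apply Lemma~\ref{lem:energy} with
\[
\Psi(x)=\int_0^1(1-t)\,D(\phi_t(x))\,dt .
\]
Since $\cB(D\circ\phi_t)=\frac{d}{dt}D\circ\phi_t$, an integration by parts gives
\[
(D+\cB\Psi)(x)=\int_0^1D(\phi_t(x))\,dt .
\]
If this vanished at a unit vector $x$, then $\Pi^\perp\phi_t(x)=0$ for all $t\in[0,1]$, contrary to the hypothesis. By compactness it is bounded below by a positive constant near the unit sphere. As $|\hat x|\to1$ when $|x|\to\infty$, \eqref{eq:LH} yields $\cL H\le C-cH$ for some $c>0$. For small $\epsilon>0$, using $|\nabla H|^2\lesssim H$,
\[
\cL e^{\epsilon H}=\epsilon e^{\epsilon H}\Big(\cL H+\frac\epsilon2|\sigma^T\nabla H|^2\Big)\le\epsilon e^{\epsilon H}\Big(C-\frac c2H\Big)\le C'-e^{\epsilon H}.
\]
By It\^o's formula, $\sup_{T\ge1}\frac1T\int_0^T\Pt_te^{\epsilon H}(0)\,dt<\infty$. The Krylov--Bogoliubov argument \cite{DPZ} now gives a stationary measure $\mu$ with $\int e^{\epsilon H}d\mu<\infty$.
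\end{proof}

\section{Equilibria in the kernel}

\subsection{A general criterion}

Below, $\ell,\ell'\in\C^n$ are row vectors, and $\Pi_F$ is the orthogonal projection onto a subspace $F$.

\begin{theorem}\label{thm:general}
Suppose that $\Pi B(z,z)=0$ for all $z\in\ker A$. Suppose also that each $\theta\in\cU$ with $B(\theta,\theta)=0$ satisfies one of the following conditions for some $c>0$.
\begin{itemize}
\item[\textup{(S)}] For every $v\in\cU$ near $\theta$ there are $\lambda\in\C$ and $\ell$ such that
\[
\ell L_v=\lambda\ell,\qquad \re\lambda\ge c,\qquad|\ell|\le1,\qquad|\ell\sigma|\ge c .
\]
\item[\textup{(J)}] The space $F=\ker A\cap\ker L_\theta$ satisfies $L_v\Pi_F=\Pi_FL_v=0$ for all $v\in F$. For every unit vector $v\in F$ near $\theta$ there are $\lambda\in\C$ and $\ell,\ell'$ such that
\[
\ell L_v=\lambda\ell,\qquad\ell'L_v=\lambda\ell'+\ell,\qquad\re\lambda=0,\qquad|\ell|,|\ell'|\le1,\qquad|\ell\sigma|\ge c .
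\]
\end{itemize}
Then \eqref{eq:SDE} has a stationary measure with finite moments of all orders.
\end{theorem}

\begin{remark}\label{rem:S}
If $\sigma$ is invertible, then (S) holds as soon as $L_\theta$ has an eigenvalue with positive real part, because eigenvalues depend continuously on the matrix.
\end{remark}

\begin{remark}\label{rem:J}
At an equilibrium $\theta$ we have $L_\theta\theta=0$, so $\theta\in F$. Differentiating \eqref{eq:cons} at $\theta$ gives $\theta^TL_\theta=0$ as well. Hence if $F=\R\theta$, the identities $L_v\Pi_F=\Pi_FL_v=0$ are automatic, and the rest of (J) only needs to be checked at $v=\theta$.
\end{remark}

The proof uses two lemmas. The first chooses $H$ and $G$ so that $G$ also measures how far $z$ is from being an equilibrium. If $B$ vanishes on $\ker A$, as in Theorem~\ref{thm:equilibria}, it reduces to the energy balance.

\begin{lemma}\label{lem:G}
If $\Pi B(z,z)=0$ on $\ker A$, then \eqref{eq:HG} holds with $\Psi=\epsilon\,y\cdot B(z,z)$ and
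\[
G=c\Big(|y|^2+\frac{|B(z,z)|^2}{\brak{x}^2}\Big),
\]
for suitable $\epsilon,c>0$.
\end{lemma}

\begin{proof}
On the unit ball, $B(x,x)=B(z,z)+O(|y|)$ and $\Pi B(x,x)=O(|y|)$. Therefore
\[
\cB\big(y\cdot B(z,z)\big)=B(x,x)\cdot B(z,z)+y\cdot L_z\Pi B(x,x)\ge\tfrac12|B(z,z)|^2-C|y|^2 .
\]
For small $\epsilon$ this gives $D+\cB\Psi\gtrsim|y|^2+|B(z,z)|^2$ on the unit ball. Now apply \eqref{eq:LH}.
\end{proof}

\subsection{A Laplace transform test}

We now consider a sequence of deterministic initial points $x_0$ with $K=|x_0|\to\infty$, and suppress the index. Implicit constants are uniform along the sequence. The symbol $O_\PP(1)$ denotes a sequence of random variables that is bounded in probability. For a process $g_t$ and $\gamma>0$, set
\[
\tau=K^{-1/4},\qquad[g]_\gamma=\gamma\int_0^\tau e^{-\gamma t}g_t\,dt .
\]

\begin{lemma}\label{lem:laplace}
Let $a\in\ker A$, $\zeta\in\C$ and $\ell$ be deterministic sequences with
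\[
|a|\le K,\qquad\gamma:=\re\zeta\ge K^{1/2},\qquad|\ell|\lesssim1,\qquad|\ell\sigma|\gtrsim1,\qquad|\ell(\zeta-L_a)|\lesssim1 .
\]
Then $[\,|x-a|^2]_\gamma$ is not bounded in probability.
\end{lemma}

\begin{proof}
Suppose that it is. The process $\xi_t=x_t-a$ solves
\[
d\xi_t=\big(B(a,a)+L_a\xi_t+B(\xi_t,\xi_t)-A\xi_t\big)\,dt+\sigma\,dW_t .
\]
Integrating $d(e^{-\zeta t}\ell\xi_t)$ over $[0,\tau]$ gives
\[
\int_0^\tau e^{-\zeta t}\ell\sigma\,dW_t=b+e^{-\zeta\tau}\ell\xi_\tau+\int_0^\tau e^{-\zeta t}\ell\big((\zeta-L_a+A)\xi_t-B(\xi_t,\xi_t)\big)\,dt,
\]
where $b=-\ell\xi_0-\ell B(a,a)\int_0^\tau e^{-\zeta t}dt$ is deterministic. The last integral is at most $C\gamma^{-1}[1+|\xi|^2]_\gamma=\gamma^{-1}O_\PP(1)$ in modulus. The term before it is also $\gamma^{-1}O_\PP(1)$, since $\E|\xi_\tau|\lesssim K\le\gamma^2$ and $\gamma\tau\ge\gamma^{1/2}$. Hence
\[
Z:=\gamma^{1/2}\int_0^\tau e^{-\zeta t}\ell\sigma\,dW_t\qquad\text{satisfies}\qquad Z-\gamma^{1/2}b\to0\ \text{ in probability}.
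\]
But $Z$ is a centered complex Gaussian variable with $\E|Z|^2=\frac12|\ell\sigma|^2(1-e^{-2\gamma\tau})\gtrsim1$. So its real or its imaginary part has a uniformly bounded density, which is a contradiction.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:general} and~\ref{thm:equilibria}}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Take $H$ and $G$ from Lemma~\ref{lem:G}. By Proposition~\ref{prop:quiet}, it suffices to rule out a sequence of $M$-quiet points $x_0$ with $K=|x_0|\to\infty$. Given such a sequence, $G(x_0)\le M$ implies $|y_0|\lesssim1$ and $|B(z_0,z_0)|\lesssim K$. After passing to a subsequence, $x_0/K\to\theta$, where $\theta\in\cU$ and $B(\theta,\theta)=0$.

Write $G_t=G(x_t)$. An integration by parts in \eqref{eq:quiet} gives
\begin{equation}\label{eq:avg}
\E[G]_\gamma\le M\qquad\text{for every }\gamma>0 .
\end{equation}
By Lemma~\ref{lem:apriori}, we may discard an event of vanishing probability and assume that $|x_t|\le2K$ on $[0,1]$. Since $dz_t=\Pi B(x_t,x_t)\,dt+\Pi\sigma\,dW_t$ and $|\Pi B(x,x)|\lesssim|x||y|$, the Cauchy--Schwarz inequality gives
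\begin{equation}\label{eq:frozen}
|z_t-z_0|^2\lesssim K^2t\int_0^tG_s\,ds+|W_t|^2,\qquad t\le1 .
\end{equation}
By \eqref{eq:quiet}, the right side has expectation $O(K^2t^2+t)$. In each of the two cases we now find $a$, $\zeta$ and $\ell$ that contradict Lemma~\ref{lem:laplace}.

\medskip
\textbf{Case 1} ($\theta$ satisfies (S)): Let $a=z_0$, take $\lambda$ and $\ell$ for $v=a/|a|$, and put $\zeta=|a|\lambda$. Then $\ell(\zeta-L_a)=0$ and $\gamma=\re\zeta\gtrsim K$. We have $|x_t-a|^2=|y_t|^2+|z_t-z_0|^2$. By \eqref{eq:avg} and \eqref{eq:frozen}, $[\,|x-a|^2]_\gamma$ is bounded by a variable with expectation $O(1+K^2\gamma^{-2}+\gamma^{-1})=O(1)$. This contradicts Lemma~\ref{lem:laplace}.

\medskip
\textbf{Case 2} ($\theta$ satisfies (J)): Decompose $z=v+v'$ with $v=\Pi_Fx$, and put $w=x-v=v'+y$. We first show that $G$ controls $w$. By \eqref{eq:frozen}, $\sup_{t\le\tau}|z_t-z_0|=K^{3/4}O_\PP(1)$. So for any fixed $\delta>0$ we may assume that $|z_t-K\theta|\le\delta K$ on $[0,\tau]$. Since $B(v,v)=\frac12L_vv=0$, on this time interval
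\[
B(z,z)=L_vv'+B(v',v')=KL_\theta v'+O(\delta K|v'|).
\]
By the definition of $F$, the map $L_\theta$ is injective on $\ker A\cap F^\perp$. For small $\delta$ it follows that $|B(z,z)|\gtrsim K|v'|$, and therefore
\begin{equation}\label{eq:w}
|w_t|^2\lesssim G_t,\qquad t\le\tau .
\end{equation}
Next, $B(x,x)=L_vw+B(w,w)$ and $\Pi_FL_v=0$, so $dv_t=\Pi_FB(w_t,w_t)\,dt+\Pi_F\sigma\,dW_t$. Hence
\begin{equation}\label{eq:v}
\sup_{t\le\tau}|v_t-v_0|\lesssim\int_0^1G_t\,dt+\sup_{t\le1}|W_t|=O_\PP(1).
\end{equation}
Let $a=v_0$ and $\gamma=K^{1/2}$, and note that $a/K\to\theta$. By \eqref{eq:avg}, \eqref{eq:w} and \eqref{eq:v}, we have $[\,|x-a|^2]_\gamma=O_\PP(1)$. Take $\lambda,\ell,\ell'$ for the unit vector $a/|a|$ and set
\[
\zeta=|a|\lambda+\gamma,\qquad\tilde\ell=\ell+\frac{\gamma}{|a|}\ell' .
\]
Then $\re\zeta=\gamma$, $\tilde\ell-\ell\to0$, and $\tilde\ell(\zeta-L_a)=\gamma^2|a|^{-1}\ell'=O(1)$. This contradicts Lemma~\ref{lem:laplace}, applied with $\tilde\ell$.
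\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equilibria}]
Since $B(z,z)=0$ on $\ker A$, polarization gives $L_z\Pi=0$ for $z\in\ker A$. Thus $F=\ker A$, and $L_\theta$ is block triangular with diagonal blocks $0$ and $L_\theta^\perp$. Part (b) now follows from Remark~\ref{rem:S}.

In (c) we have $\Pi L_v=0$ and $L_v=L_v^\perp$ for all $v\in\cU$. Let $\ell'$ and $\ell$ be the last two rows of $P_v^{-1}$ belonging to the given Jordan block, divided by $\|P_v^{-1}\|$. They satisfy the identities in (J), have norm at most $1$, and $|\ell\sigma|\ge(\|P_v\|\|P_v^{-1}\|\|\sigma^{-1}\|)^{-1}$. So (J) holds.

In (a), Remark~\ref{rem:J} gives $L_\theta=L_\theta^\perp$. Since $e^{tL_\theta}$ is unbounded, $L_\theta$ has either an eigenvalue with positive real part or a Jordan block of size at least two on the imaginary axis. As above, $\theta$ satisfies (S) or (J).
\end{proof}

\begin{remark}
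In (a), invertibility of $\sigma$ was used only to ensure that $\ell\sigma\neq0$ for one left eigenvector $\ell$ at each of the two points of $\cU$. Theorem~\ref{thm:general} also contains \cite[Theorem 5.1]{BL}, on which the treatment of the Sabra model in that paper is based. The hypotheses there imply that $\Pi B(z,z)=0$ on $\ker A$ and that every equilibrium in $\cU$ satisfies (S).
\end{remark}

\section{Applications}

We prove the three parts of Theorem~\ref{thm:models} in turn.

\subsection{Galerkin Navier--Stokes}

For $v_1\in V_1$ and $v_2\in V_2$,
\[
B(v_1+v_2,v_1+v_2)=(m^{-2}-k^{-2})\,\partial_1v_1\,\partial_2v_2 .
\]
This is orthogonal to $\ker A$, and vanishes only if $v_1=0$ or $v_2=0$. By Theorem~\ref{thm:general}, Remark~\ref{rem:S} and the symmetries of the torus, it remains to show that the linearization $L$ at $\cos kr_1$ has a positive eigenvalue whenever $2\le k\le N$. This is a truncated form of the instability of Meshalkin and Sinai \cite{MS}, and we include a proof.

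The vector $Lw$ is the Galerkin projection of $k^{-1}\sin(kr_1)\,\partial_2\big(1-k^2(-\Delta)^{-1}\big)w$. Let $J=\lfloor N/k\rfloor\ge1$ and $g_j=e^{i(jkr_1+r_2)}$ for $|j|\le J$, with $g_{\pm(J+1)}=0$. Then
\[
2kLg_j=\rho_j(g_{j+1}-g_{j-1}),\qquad\rho_j=1-\frac{k^2}{1+j^2k^2}.
\]
Note that $\rho_0\le-3$ and $0<\rho_j<1$ for $j\ne0$. On the span of the $g_j$ we have $2kL=S\operatorname{diag}(\rho_j)$, where $S$ is skew-symmetric and tridiagonal with off-diagonal entries $\pm1$. Such a matrix $S$ has determinant $1$ in even dimension and $0$ in odd dimension. Summing the principal minors of size $2J$, we find that the characteristic polynomial of $2kL$ on this span is
\[
\lambda^{2J+1}+\dots+c_1\lambda,\qquad c_1=\Big(\prod_{|j|\le J}\rho_j\Big)\sum_{|j|\le J,\ J-j\text{ even}}\rho_j^{-1}.
\]
The product is negative. The sum is positive, since it contains $\rho_J^{-1}>1$ and its only possible negative term is $\rho_0^{-1}\ge-1/3$. So $c_1<0$, and the polynomial has a positive root.\qed

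\subsection{Lorenz-96}

On $\ker A$ we have $B(z,z)=-z_1z_2e_3$. Thus $\Pi B(z,z)=0$, and the equilibria in $\cU$ are $\pm e_1$ and $\pm e_2$. The linearizations are
\[
L_{e_1}\xi=\xi_{n-1}e_n+(\xi_3-\xi_n)e_2-\xi_2e_3,\qquad
L_{e_2}\xi=\xi_ne_1+(\xi_4-\xi_1)e_3-\xi_3e_4 .
\]
Since $L_{e_1}e_2=L_{e_2}e_1=-e_3\ne0$, we have $F=\R\theta$ at all four points. By Remark~\ref{rem:J}, condition (J) holds with $\lambda=0$ and
\[
(\ell,\ell')=(e_{n-1}^T,\pm e_n^T)\ \text{ at }\pm e_1,\qquad(\ell,\ell')=(e_n^T,\pm e_1^T)\ \text{ at }\pm e_2 .
\]
Indeed, $|\ell\sigma|$ equals $|q_{n-1}|$ or $|q_n|$. Theorem~\ref{thm:general} applies.\qed

\subsection{The triad}

The kernel now contains heteroclinic orbits, but they can be removed by moving the center of the energy, as is classically done for the Lorenz-63 system. The damping must be $Ax=\kappa(x_1-x_2,\,x_2-x_1,\,0)$ for some $\kappa>0$. In the variable $\tilde x=x+\kappa e_3$ the drift is
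\[
B(x,x)-Ax=B(\tilde x,\tilde x)-\kappa(\tilde x_2,\tilde x_1,0)-A\tilde x=B(\tilde x,\tilde x)-\kappa(\tilde x_1,\tilde x_2,0).
\]
So $\tilde x_t$ solves \eqref{eq:SDE} with the damping matrix $\operatorname{diag}(\kappa,\kappa,0)$, whose kernel is the line of equilibria $\R e_3$. Both $L^\perp_{e_3}$ and $L^\perp_{-e_3}$ have the eigenvalue $1$, and Theorem~\ref{thm:equilibria}(b) applies.\qed

\appendix
\section{Energy fluctuations in unit time}

\begin{lemma}\label{lem:apriori}
There are $c_0,C>0$ such that, for every initial point $x_0$, with $K=|x_0|$,
\[
\PP\big(c_0K\le|x_t|\le2K\ \text{ for all }t\in[0,1]\big)\ge1-C\brak{x_0}^{-2}.
\]
\end{lemma}

\begin{proof}
We may assume that $K$ is large. By It\^o's formula,
\[
d|x_t|^2=\big(\operatorname{tr}\sigma\sigma^T-2D(x_t)\big)\,dt+2x_t\cdot\sigma\,dW_t,
\]
so $\E|x_t|^2\lesssim K^2$ for $t\le1$. For $\beta\in\{0,2\|A\|\}$ let $N_t^\beta=2\int_0^te^{\beta s}x_s\cdot\sigma\,dW_s$. Doob's inequality gives $\PP(\sup_{t\le1}|N_t^\beta|>K^2/2)\lesssim K^{-2}$. Outside these two events, for all $t\le1$,
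\[
|x_t|^2\le K^2+\operatorname{tr}\sigma\sigma^T+N_t^0\le4K^2,\qquad e^{2\|A\|t}|x_t|^2\ge K^2+N_t^{2\|A\|}\ge K^2/2 .\qedhere
\]
\end{proof}

\phantomsection
\end{document}
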